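\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}

\def\cO{\mathcal{O}}\def\cF{\mathcal{F}}\def\cH{\mathcal{H}}\def\cN{\mathcal{N}}
\def\PP{\mathbf{P}}\def\CC{\mathbf{C}}\def\QQ{\mathbf{Q}}\def\ZZ{\mathbf{Z}}
\def\bu{\mathbf{u}}\def\bv{\mathbf{v}}

\begin{document}

\title[Hodge structures of K3 type]{Hodge structures of K3 type beyond\\ the known hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct complete intersections of four quadrics in $\PP^6$ with an even set of $28$ nodes. The anti-invariant cohomology of their double covers has Hodge numbers $(1,22,1)$, and we prove that its monodromy is Zariski dense in the orthogonal group. The very general such Hodge structure is too large for the second cohomology of any known projective hyperk\"ahler manifold. It does occur in Fano fourfolds with canonical singularities, and in smooth projective threefolds with $h^{2,0}=1$.
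\end{abstract}

\maketitle

\section{Introduction}

A Hodge structure is of K3 type if, up to a Tate twist, it has weight two and Hodge numbers $(1,n,1)$. Since the work of Beauville and Donagi \cite{bd} and of Debarre and Voisin \cite{dv}, a family of such structures has been read as the sign of a hidden family of hyperk\"ahler manifolds. Iliev and Manivel \cite{im} turned this expectation into a procedure, which starts from a Fano variety with middle cohomology of K3 type and aims at a hyperk\"ahler fourfold. How far can the principle go? The known hyperk\"ahler manifolds have $b_2\le 24$, with equality for O'Grady's tenfolds \cite{ra}. When they are projective, the transcendental part of their second cohomology has rank at most $23$.

In this paper we construct a geometric variation of K3 type of rank $24$, with the largest possible algebraic monodromy group. We first prove that there is a smooth curve of degree $16$ and genus $10$ in $\PP^6$ along which five quadrics meet doubly (Theorem \ref{existence}). Four general quadrics of this system cut out a surface with $28$ nodes, which has a double cover branched exactly at the nodes. The anti-invariant cohomology of the cover has Hodge numbers $(1,22,1)$. Its monodromy is Zariski dense in $O(24)$, and for the very general surface it is irreducible, with Hodge group of type $SO(2,22)$ (Theorem \ref{monodromy}). The same Hodge structure appears in a Fano fourfold with canonical singularities, and as the transcendental part of $H^2$ of a smooth projective threefold (Theorem \ref{realization}).

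\medskip
The table compares our surfaces with some earlier nodal surfaces of the same kind. \medskip

\begin{center}
\begin{tabular}{|c|c|l|}\hline
nodes & transcendental rank & hyperk\"ahler partner \\ \hline
$16$ & $22$ & type $K3^{[2]}$ \cite{hu} \\
$20$ & $22$ & type $K3^{[2]}$ \cite{even} \\
$24$ & $23$ & type $OG10$ \cite{js} \\
$28$ & $24$ & none of known type \\ \hline
\end{tabular}
\end{center}

\medskip
The closest earlier work is the third line. The report \cite{js} obtains surfaces with $24$ nodes from a seven-dimensional family of complete intersection K3 surfaces. Their anti-invariant cohomology contains a Hodge structure of type $(1,21,1)$, and a computer calculation shows that its period map is dominant. Our construction also passes through surfaces with $24$ nodes, for which we claim no novelty. In the same report, Engel describes Hodge structures of K3 type and rank $26$. These have multiplication by $\QQ(\sqrt{-3})$, so their monodromy is unitary. To our knowledge, no example with full orthogonal monodromy was known in rank greater than $23$. The use of contact between surfaces to produce even sets of nodes is classical, see \cite{ca}.

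We do not claim that our periods fill the $22$-dimensional period domain; the expected number of moduli is only $20$. We also do not know a smooth Fano variety of K3 type carrying these Hodge structures. Finally, if the classification of hyperk\"ahler manifolds with $b_2\ge 5$ outlined by Engel and Marquand in \cite{js} is confirmed, the word ``known'' can be removed from the title.

\medskip\noindent {\it Structure of the paper}.

Section 2 attaches a Hodge structure of K3 type to a nodal surface with a contact quadric.

Section 3 studies octic K3 surfaces with twelve nodes.

In Section 4 these give a surface in $\PP^6$ with $24$ nodes and an elliptic singularity.

In Section 5 we deform the elliptic singularity into four more nodes.

Section 6 computes the monodromy, and Section 7 constructs the fourfolds and threefolds.

\section{Contact curves and Hodge structures of K3 type}

Let $D\subset\PP^n$ be a complete intersection surface with $\omega_D=\cO_D(1)$, whose only singularities are nodes. Suppose that a quadric $Q$ cuts on $D$ twice a smooth curve $C$ which passes through all the nodes. The normalization $\hat D$ of the surface $\sigma^2=Q$ is then a smooth double cover of $D$, branched exactly at the nodes. Its algebra is $\cO_D\oplus F$, where $F=\cO_D(C)(-1)$ is a self-dual reflexive sheaf. A superscript minus will denote the anti-invariant part for the covering involution.

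We call $C$ a {\it contact curve} if, in addition, the restriction map $H^0(\cO_{\PP^n}(1))\to H^0(\cO_C(1))$ is bijective and $H^1(\cO_C(1))=0$. By the sequence $0\to F\to\cO_D(1)\to\cO_C(1)\to 0$, this is equivalent to
\begin{equation}\label{F}
h^0(F)=h^1(F)=0,\qquad h^2(F)=1.
\end{equation}

\begin{prop}\label{hodge}
Suppose that $C$ is a contact curve, and let $\chi=\chi(\cO_D)$. Then $D$ has $4\chi-4$ nodes. The anti-invariant rational cohomology of $\hat D$ is concentrated in degree two, and
$$L=H^2(\hat D,\QQ)^-$$
is of K3 type, of rank $4\chi+8-K_D^2$.
\end{prop}

\begin{proof}
Let $\nu$ be the number of nodes. The holomorphic Lefschetz formula gives $\chi-\chi(F)=\nu/4$. By (\ref{F}) there is no anti-invariant one-form, and exactly one anti-invariant two-form up to scalar. So the rank of $L$ is the Euler number of the smooth locus of $D$. By Noether's formula this is $12\chi-K_D^2-2\nu$.
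\end{proof}

The anti-invariant two-form is the section $\sigma$ of $\omega_{\hat D}=\cO(1)$, and it vanishes only over $C$. In multidegree $(2,2,3)$ we have $(\chi,K_D^2)=(7,12)$ and $24$ nodes. In multidegree $(2,2,2,2)$ we have $(\chi,K_D^2)=(8,16)$ and $28$ nodes, and $C$ has degree $16$ and genus $10$. In both cases $L$ has rank $24$.

A quadric $Q$ of rank three makes some hyperplane sections of $D$ split in $\hat D$, and this produces Hodge classes in $L$. Our starting surface does have such a quadric, and much of the work below serves to get rid of it.

\section{Octic K3 surfaces with twelve nodes}

For a nodal intersection $S$ of three quadrics in $\PP^5$, we denote by $\tilde S$ the minimal resolution, by $H$ the hyperplane class and by $E_i$ the exceptional curves. At each node $x_i$, exactly one quadric $Q_{x_i}$ of the net is singular.

\begin{lemm}\label{S0}
There is such a surface $S_0$ with exactly twelve nodes and the following properties.
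\begin{enumerate}
\item The classes $f=\frac12(H-E_1-\dots-E_4)$ and $M=\frac12(H-E_1-\dots-E_{12})$ are integral.
\item The net contains exactly one quadric of rank at most three, and finitely many of rank four.
\item The twelve tensors $Q_{x_i}\otimes x_i$ span a space of dimension $11$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $(a,b,c)\in\CC^5\oplus\CC^5\oplus\CC^3$. Inside the smooth quadric $\mathcal{Q}=\{a\cdot b=c\cdot c\}\subset\PP^{12}$, consider the eightfold
$$Y=\{a\cdot a=a\cdot b=b\cdot b=c\cdot c=0\}.$$
Its singular locus consists of the two sixfolds $c=0$ and $a\wedge b=0$, and $Y$ has a transverse node at the general point of each. The first has degree $8$. The second is the join of a conic with the Segre product of $\PP^1$ and a quadric threefold, and has degree $16$. Let $S_0$ be the intersection of $Y$ with a general $\PP^5\subset\mathcal{Q}$. By Kleiman's transversality theorem, $S_0$ has four nodes $x_1,\dots,x_4$ on the plane $c=0$, eight nodes $x_5,\dots,x_{12}$ on $a\wedge b=0$, and no other singularity.

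A general tangent line to the conic $c\cdot c=0$ gives a hyperplane which cuts on $\tilde S_0$ the divisor $E_1+\dots+E_4$ plus twice a curve. On $Y$, the bivector $a\wedge b$ lies in the cone over $OG(2,5)=v_2(\PP^3)$, so it is the square of a spinor. Extracting this spinor gives a double cover of $S_0$ branched exactly at the last eight nodes. This proves (1).

For $\tau\in\PP^1$, the lines of $\mathcal{Q}$ on which $\tau_0a+\tau_1b=0$ form a family of dimension $9$. The lines of $\PP^5$ and of $\mathcal{Q}$ have $8$ and $19$ parameters. Since $9+1+8<19$, the map $\tau_0a+\tau_1b:\CC^6\to\CC^5$ is surjective for every $\tau$. Its kernel $x(\tau)$ therefore describes a rational normal quintic, and the quadrics $Q_\tau=(\tau_0a+\tau_1b)^2$ form a conic in the net, all of whose members have rank five. Every curve in the net meets this conic, so only finitely many quadrics have smaller rank. The last eight nodes are of the form $x(\tau)$, with singular quadric $Q_\tau$. A quadric of rank at most three is singular at some node, so it must be $c\cdot c=a\cdot b$. This proves (2).

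Consider a relation $\sum\gamma_i\,Q_{x_i}\otimes x_i=0$. The coefficients of $a\cdot a$ and $b\cdot b$ show that $\gamma_5,\dots,\gamma_{12}$ give a relation between the values of all binary septics at eight distinct points. So these coefficients vanish. The first four nodes span a plane, so they satisfy exactly one relation.
\end{proof}

Let $\cN$ be the space of nets close to that of $S_0$ whose base surface has twelve nodes. By the local Torelli theorem and simultaneous resolution \cite{bw}, it is smooth of dimension $7+35=42$, and its very general member has $\rho(\tilde S)=13$. The classes $f$ and $M$ stay algebraic on $\cN$. Since $h^0(f)\ge 2$, every member lies on a quadric of rank three, and property (2) persists. From now on $S$ is a very general member of $\cN$, and $Q_3$ is its quadric of rank three.

\begin{lemm}\label{curves}
Every curve on $S$ has degree divisible by four. Every irreducible quartic on $S$ lies in a $\PP^3$. The line bundle $M$ has no cohomology.
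\end{lemm}

\begin{proof}
Every class has the form $\alpha H-\frac12\sum m_iE_i$ with $m_i\in\ZZ$. Since $H$ is primitive, $2\alpha\in\ZZ$, and the degree $8\alpha$ is divisible by four. An irreducible quartic has class $G=\frac12(H-\sum m_iE_i)$, and $G^2\ge-2$ means $\sum m_i^2\le 8$.

For a rational normal quartic, eight of the $m_i$ would equal $1$. Then $G-M$ would be half the sum of four exceptional curves. This class has square $-2$, but neither it nor its opposite is effective, a contradiction.

If $M$ were effective, it would contain a quartic with all $m_i$ odd, which is impossible. As $-M$ is not effective and $\chi(M)=0$, the last claim follows.
\end{proof}

Let $Z$ be a set of four smooth points of $S$ spanning a three-space $\Pi$. We call $Z$ {\it good} if the scheme $\Pi\cap S$ is finite, has length two at each point of $Z$, and has no planar subscheme of length four. We then write $\Pi\cap S=2Z$.

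\begin{lemm}\label{good}
On a general hyperplane section $\Gamma$ of $S$, every odd theta characteristic is $\cO_\Gamma(Z)$ for a good set $Z$.
\end{lemm}

\begin{proof}
Restrict the nets of $\cN$ to a fixed general hyperplane. The first order deformations of $S_0$ which are trivial on this hyperplane form a space of dimension $18$. By Lemma \ref{S0}(3), keeping the nodes imposes $11$ conditions on them. So the restriction map has rank $42-7=35$. The nets on $\PP^4$ that contain a quadric of rank at most three form an irreducible variety of dimension at most $11+24=35$. We may therefore assume that $\Gamma$ is the base curve of a general such net.

By Clifford's theorem, an odd theta characteristic of $\Gamma$ has a unique effective divisor $Z$. This divisor spans a hyperplane $\Pi$ with $\Pi\cap\Gamma=2Z$. As $2Z$ is curvilinear, a general pencil of the net cuts on $\Pi$ a smooth elliptic quartic $e$. On it, $Z\in|\cO_e(1)\otimes\kappa|$ for a line bundle $\kappa$ of order two. Any three points of a member of this system can be chosen freely. Hence its general member $z_1+\dots+z_4$ is reduced, and none of the divisors $2z_i+2z_j$ and $2z_i+z_j+z_k$ is planar.

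We count the nets with a bad $Z$. The triple $(\Pi,e,Z)$ has at most $4+16+2$ parameters, two of which only describe the choice of the pencil. The choice of a singular quadric of $\Pi$ through $2Z$ adds one parameter. This quadric has rank two or three, and in both cases its extensions of rank at most three to $\PP^4$ have three parameters. The extensions of the two other generators have ten. The total is $34<35$.
\end{proof}

Fix a general $\Gamma$. It carries the theta characteristics $\theta_0=M|_\Gamma$ and $\theta_1=f|_\Gamma$. The second is a base point free pencil. Let $\cF$ be the direct image of $\cO(H+M)$ on $S$. This sheaf is reflexive, it is not invertible at any node, and $\cF^\vee\simeq\cF(-3)$. By Lemma \ref{curves} and duality,
\begin{equation}\label{ulrich}
H^*(\cF(-1))=H^*(\cF(-2))=0.
\end{equation}
In particular $\theta_0$ has no section, so $\theta_0\ne\theta_1$. Translation by a nonzero two-torsion point never preserves the parity of all theta characteristics. We can therefore choose an odd theta characteristic $\cO_\Gamma(Z)$ such that
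\begin{equation}\label{parity}
\theta_1\otimes\eta\ \text{ is even, \quad where }\ \eta=\theta_0(-Z)\ne\cO_\Gamma .
\end{equation}
We fix this $Z$. We write $\Pi=\{x=y=0\}$ and $\Gamma=S\cap\{x=0\}$, and we let $\Gamma'$ run over the pencil of hyperplane sections through $\Pi$.

\begin{lemm}\label{pencil}
Every $\Gamma'$ is integral, and is either smooth or has a single node. There are only finitely many pairs $(Q,\Gamma')$ such that $Q\neq Q_3$ is a quadric of the net of rank at most three on the span of $\Gamma'$. There is none with $\Gamma'=\Gamma$.
\end{lemm}

\begin{proof}
A non-integral hyperplane section through a good set would contain an irreducible quartic. By Lemma \ref{curves}, this quartic would meet $\Pi$ in a planar scheme of length four. So all such sections are integral.

Each of them contains only finitely many good sets. Indeed, fix the part $Z_0$ of $Z$ which is singular on $\Gamma'$. It consists of double points; blow them up to get a curve $\Gamma''$. Then $Z_1=Z\setminus Z_0$ defines one of the finitely many square roots of $\omega_{\Gamma''}$, and $h^0(Z_1)=h^0(\omega_{\Gamma''}(-Z_1))=1$ because $Z$ spans $\Pi$.

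The variety of pairs $(Z,\Gamma')$ is thus quasi-finite over the dual $\PP^5$. Since $\Gamma$ is general, our pair $(Z,\Gamma)$ is a general point of a component of dimension five, which is a $\PP^1$-bundle over a fourfold. So our pencil avoids any given subset of codimension two, which gives the claim on singularities. For the last claims it suffices that the pairs $(Q,\text{hyperplane})$ in question form a family of dimension at most four. This holds because $Q$ must be singular, and a quadric of rank four or five has rank at most three on a three-dimensional family of hyperplanes.
\end{proof}

In particular $\Gamma$ lies on only one quadric of rank three. By (\ref{parity}), this gives
\begin{equation}\label{acyclic}
H^*(\Gamma,\theta_1\otimes\eta)=0.
\end{equation}

\begin{lemm}\label{C}
The space $\Lambda$ of sections of $\cF$ vanishing on $Z$ restricts isomorphically onto $H^0(\omega_\Gamma\otimes\eta)\simeq\CC^4$. A general such section defines a smooth curve $C_0$ through the twelve nodes, transverse to $\Gamma$ along $Z$.
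\end{lemm}

\begin{proof}
By (\ref{ulrich}), $H^*(\cF)=H^*(\cF|_{\Gamma'})$ for every $\Gamma'$. This gives the first claim, and $\chi(\cF|_{\Gamma'})=8$. Since $\Gamma$ is not hyperelliptic, $\omega_\Gamma\otimes\eta$ is base point free, whence the transversality. A fixed curve of $\Lambda$ would be a quartic cutting $Z$ on $\Gamma$, and $Z$ would be planar. So the base locus is finite.

Let $z\notin Z$ be a point of $S$, and $\Gamma'$ the member through $z$. We claim that the subsheaf of $\cF|_{\Gamma'}$ generated by $\Lambda$ has colength at most one at $z$. Otherwise there is a subsheaf $\mathcal{A}$ of total colength six with $h^0(\mathcal{A})\ge4$ and $\chi(\mathcal{A})=2$. It is torsion free of rank one, and $h^1(\mathcal{A})\neq0$, so it embeds in $\omega_{\Gamma'}=\cO_{\Gamma'}(1)$ with colength two. But then $h^0(\mathcal{A})=3$, a contradiction.

Hence $\Lambda$ is not contained in $\mathfrak{m}_z^2\cF$ if $z$ is a smooth point, nor in $\mathfrak{m}_z\cF$ if $z$ is a node. In both cases the general member is smooth at $z$. We conclude by Bertini's theorem.
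\end{proof}

\section{A degenerate system of five quadrics}

Let $Q_1,Q_2$ be general quadrics of the net. They define a smooth threefold $V$, and $e=V\cap\Pi$ is a smooth elliptic quartic. The divisor $2C_0$ is cut on $S$ by a cubic $g$. This cubic vanishes on the complete intersection $\Pi\cap S$, so we may choose it of the form
$$g=xr_2-yr_1$$
with $r_1,r_2$ quadratic. We can still add $(\alpha x+\alpha'y)Q_3$ to $g$, and we do so with general constants $\alpha,\alpha'$.

\begin{prop}\label{T}
The surface $T=V\cap\{g=0\}$ is smooth along $e$. It has $24$ nodes and no other singularity, and $C_0$ is a contact curve on it.
\end{prop}

\begin{proof}
Outside $S\cup e$ we apply Bertini's theorem. A point of $e$ is singular on $T$ exactly when $r_1=r_2=0$, and for general $\alpha,\alpha'$ this does not happen where $Q_3\ne0$. At a node of $S$, the function $g|_S$ is the square of a coordinate on the local double cover. So its differential is nonzero, and $T$ is smooth there.

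At the other points of $C_0$ there are local coordinates $(\tau,v,Q_3)$ on $V$ with $g=v^2+kQ_3$. The singular points of $T$ are the zeros of $k|_{C_0}$, and the simple zeros are nodes. Outside $Z$ all zeros are simple for general $\alpha,\alpha'$. At a point of $Z$, the functions $v$ and $Q_3$ vanish on $e$ to orders one and two. As $g|_e=0$, we get $k\ne0$ there.

Finally $Q_3$ cuts $2C_0$ on $T$, and the kernel $\cF(-2)$ of $\cO_S(1)\to\cO_{C_0}(1)$ has no cohomology. So $C_0$ is a contact curve, and Proposition \ref{hodge} counts the nodes.
\end{proof}

We now contract $e$ by an unprojection, in the sense of \cite{pr}. With a new coordinate $w$, let
$$D_0=\{Q_1=Q_2=wx-r_1=wy-r_2=0\}\subset\PP^6,$$
and let $o$ be the point where only $w$ is nonzero. The morphism $T\to D_0$ given by $w=r_1/x=r_2/y$ contracts $e$ to $o$, and is an isomorphism elsewhere. The normal bundle of $e$ is $\cO_e(-1)$. So $o$ is a simple elliptic singularity, isomorphic to the vertex of the cone over $e\subset\Pi$, and its semiuniversal deformation has a smooth base of dimension $7$ \cite{sa}.

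Let $W_0$ be spanned by $Q_3$ and the four equations of $D_0$.

\begin{prop}\label{ranks}
In $\PP(W_0)$, the only quadric of rank at most three is $Q_3$. There are finitely many quadrics of rank four. Those of rank five form a set of dimension at most one.
\end{prop}

\begin{proof}
On the plane formed by the net of $S$ this is already known. Blow up this plane. We obtain a $\PP^3$-bundle over the pencil, whose fiber over $\Gamma'$ is a web of quadrics on the span of $\Gamma'$. In coordinates where $\Gamma'=S\cap\{x=0\}$, the web is spanned by the net and $r_1$. A quadric $wx-r$ has rank $2+\operatorname{rk}(r|_{x=0})$. So we must study the quadrics of rank at most one, two and three in these webs.

\smallskip\noindent{\it Rank at most one.} Such a quadric gives $g=-y\ell^2$ on $\Gamma'$, for a linear form $\ell$. If $\Gamma'$ passes through a node of $S$, then $g$ vanishes to odd order on the two branches while $y\ne0$. If $\Gamma'$ has a node in $Z$, then $g$ vanishes to even order on the branches while $y$ vanishes to order one. Both cases are impossible.

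In the remaining cases, $\theta_0$, $\theta_1$ and $\eta$ extend to line bundles on $\Gamma'$, and $\eta$ is nontrivial by (\ref{ulrich}). The identity $g=-y\ell^2$ says that $\eta$ is trivial on the normalization. So $\Gamma'$ has a node, and $\eta$ is obtained by gluing the trivial bundle with the sign $-1$. Two invertible theta characteristics which differ by this bundle have opposite parities, and parity is constant in families \cite{ha}. Thus $\theta_1\otimes\eta$ is odd on $\Gamma$, contrary to (\ref{parity}).

\smallskip\noindent{\it Rank two.} No quadric of rank two contains $\Gamma'$, so each web has finitely many such members. It is then enough to show that the web of $\Gamma$ has none. On $\Gamma$ we have $r_1=\xi^2$, where $\xi$ is a general section of $\omega_\Gamma\otimes\eta$.

Suppose that $\xi^2=\ell_1\ell_2$. Write $\operatorname{div}\ell_i=G+2A_i$ with $A_1,A_2$ disjoint. Then $A_1-A_2\sim\eta$, so $\deg A_i\ge2$ and $G$ has degree $4$, $2$ or $0$. Since $h^0(\omega_\Gamma(-G))\ge2$ and $\dim W^1_4(\Gamma)\le1$, the divisor $G$ has at most $2$, $2$ or $0$ parameters respectively. It determines the classes of the $A_i$ up to finitely many choices. As $\Gamma$ has gonality four, the $A_i$ move only when $G=0$, and then at most in pencils. So $\operatorname{div}\xi=G+A_1+A_2$ has at most two parameters, and is not general in $\PP^3$.

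\smallskip\noindent{\it Rank three.} Suppose that the quadrics of rank at most three contain an irreducible surface $\Sigma$. By Lemma \ref{pencil}, those in the exceptional divisor form the curve $\{Q_3\}\times\PP^1$ and a finite set. The image of $\Sigma$ in $\PP(W_0)$ is thus a surface, and it meets the plane we have blown up. So $\Sigma$ meets the exceptional divisor along $\{Q_3\}\times\PP^1$, and $Q_3$ is not an isolated point of the rank three locus in the web of $\Gamma$.

We show that it is isolated. It suffices that the web restricts onto all the quadratic forms on the vertex line of $Q_3$. The net restricts to a pencil on this line. So we need that $\xi^2$ does not lie in the subspace $S^2H^0(\theta_1)\cdot H^0(\omega_\Gamma)$ of $H^0(\omega_\Gamma^2)$. This subspace is annihilated by the class $\partial\in H^1(\omega_\Gamma^{-1})$ of the extension
$$0\to\theta_1^{-1}\to\cO_\Gamma^{\oplus2}\to\theta_1\to0.$$
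Twisting by $\theta_1\otimes\eta$ and using (\ref{acyclic}), we see that $\partial:H^0(\omega_\Gamma\otimes\eta)\to H^1(\eta)$ is an isomorphism. Hence $\partial(\xi^2)\ne0$ for general $\xi$.
\end{proof}

\section{Surfaces with twenty-eight nodes}

\begin{theo}\label{existence}
There are complete intersections $D$ of four quadrics in $\PP^6$, with $28$ nodes and a contact curve $C$, depending on at least $20$ moduli and having the following property. Let $W$ be the five-dimensional space of quadrics that define $2C$. Then $\PP(W)$ contains no quadric of rank at most three and finitely many of rank four, and those of rank five form a set of dimension at most one.
\end{theo}

The proof takes five steps.

\medskip\noindent{\bf First step: a local model}. The double cover of $T$ is \'etale near $e$, where it is given by the line bundle $\kappa=\cO_e(Z)(-1)$ of order two. The four quadric cones through $e$ correspond to the four square roots of $\cO_e(1)$. These roots form two pairs $\{A,B\}$ with $B=A\otimes\kappa$.

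Given such a pair, let $(u,v)\in\CC^2\times\CC^2$, and set $\bu=u^2$ and $\bv=v^2$ in $S^2\CC^2=\CC^3$. With the discriminant form on $\CC^3$, consider
$$X=(\CC^2/\pm1)\times(\CC^2/\pm1)=\{\bu\cdot\bu=\bv\cdot\bv=0\}\subset\CC^6,$$
and its double cover $\hat X=\CC^4/\pm1$. The kernel of the surjection $S^2H^0(A)\oplus S^2H^0(B)\to H^0(\cO_e(1))$ gives a linear map $\lambda_0:\CC^6\to\CC^2$, with $\PP(\ker\lambda_0)=\Pi$. The intersection $X\cap\lambda_0^{-1}(0)$ is the cone over $e$, and $\hat X$ induces on it the cover given by $\kappa$. We identify this germ with $(D_0,o)$.

In the chart $w=1$, the square root $\sigma$ of $Q_3$ is odd in $u$ and in $v$. Its leading term is the bilinear form $\beta(u,v)$ that cuts $Z$ on $e$. This form is nondegenerate: otherwise $Z$ would contain a divisor of $|A|$, whose double is planar. After a change of basis, $\beta^2=\bu\cdot\bv$. The net
$$\langle\bu\cdot\bu,\ \bu\cdot\bv,\ \bv\cdot\bv\rangle$$
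thus restricts isomorphically to the net of $S$ on $\Pi$. Its members have rank three on $\CC^6$ along a smooth conic, and rank six elsewhere.

The two pairs $\{A,B\}$ give in this way two conics in the discriminant quartic of the net on $\Pi$. They are distinct, since they meet the pencil of $e$ at different points. As $Z$ is good, $Q_3|_\Pi$ has rank three. Its vertex is not in $Z$, because $S$ is smooth along $Z$. So $Q_3|_\Pi$ is a smooth point of the discriminant, and cannot lie on both conics. {\it We choose the pair for which $Q_3|_\Pi$ is the restriction of a member $R$ of rank six.}

Let the elliptic curve vary in a disc, with parameter $j$ and nonconstant modulus. We obtain linear maps $\lambda_j$, and a flat deformation $X\cap\lambda_j^{-1}(\varepsilon)$ of $(D_0,o)$, with parameters $(j,\varepsilon)\in\CC\times\CC^2$.

\medskip\noindent{\bf Second step: a family of double covers}. Let $\mathcal{G}$ be the germ at $D_0$ of the Grassmannian of four-dimensional spaces of quadrics. It has dimension $96$. It maps to the product $\mathrm{Def}$ of the semiuniversal bases of the singularities of $D_0$, which is smooth of dimension $24+7$. The local model, with the trivial deformation of each node, gives a map $(\CC^3,0)\to\mathrm{Def}$. Let $\cH$ be a reduced irreducible component of the fiber product. Then
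$$\dim\cH\ge96+3-31=68.$$
The projection $\cH\to\mathcal{G}$ is finite. Indeed $X\cap\lambda_j^{-1}(\varepsilon)$ has a point of embedding dimension four only if $\varepsilon=0$, and this singularity then determines the elliptic curve.

Over $\cH$ we have surfaces $D_h$, which keep the $24$ nodes and follow the local model near $o$. The double cover extends to a flat family. Near $o$ it is induced by $\hat X$, near the nodes it is constant, and on the complement of small balls it extends by topological triviality. Let $F_h$ be its anti-invariant sheaf.

Since $H^1(\kappa(m))=0$ for all $m\ge0$, the sheaf $F_0$ has the same cohomology as the corresponding sheaf on $T$. So it satisfies (\ref{F}). By semicontinuity so does $F_h$. By duality and base change, $F_h(1)$ has a section $\sigma_h$ that extends $\sigma$ and depends holomorphically on $h$. Its square is the restriction of a quadric. Together with the equations of $D_h$, this quadric spans a space $W_h$, which tends to $W_0$.

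\medskip\noindent{\bf Third step: the map $\varepsilon:\cH\to\CC^2$ is open}. It suffices to show that $\varepsilon^{-1}(0)$ has dimension at most $66$.

For $h$ in this fiber, $D_h$ has a simple elliptic point of degree four, which we move to $o$. The function $\sigma_h^2$ lies in the square of its maximal ideal. So $W_h$ has a basis of the same shape as that of $W_0$, with nearby coefficients. We recover from it varieties $S$, $V$, $T$, $\Pi$, $e$ close to the original ones, and $S\cap T$ is twice a curve $C'$.

Near a node of the original K3 surface, $T$ is smooth, and on $V$ we can write $Q_3=s^2+kg$, where $s$ is a local equation of $C'$ in $T$. The node corresponds to a simple zero of $k|_{C'}$, and this zero persists. So $S$ still has twelve nodes, and $C'$ is defined by a section of $\cF$. Moreover $\Pi\cap S=2Z$ with $Z=C'\cap e$. We now count parameters.
\begin{itemize}
\item The surface $S$ has $7$ moduli.
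\item The set $Z$ has at most $4$ parameters, since it lies on a pencil of hyperplane sections, and each smooth one has finitely many odd theta characteristics.
\item The curve $C'$ has at most $3$, by Lemma \ref{C} and semicontinuity.
\item The threefold $V$ has $2$.
\item The surface $T$ has $2$, since on $V$ the cubic $g$ is determined up to a scalar and a term $(\alpha x+\alpha'y)Q_3$.
\end{itemize}
The pair $(T,e)$ determines $D_h$ up to $PGL_7$. The total is at most $18+48=66$.

\medskip\noindent{\bf Fourth step: smoothness}. Regard $\lambda_0$ as a quadratic map on $\CC^4$. Choose $\varepsilon_0\ne0$ to be a regular value of its restrictions to $\CC^4\setminus0$ and to $\{\beta=0\}\setminus0$. Zero is also a regular value of both, because $e$ is smooth and $Z$ is reduced. So every multiple of $\varepsilon_0$ is a regular value. By the third step there is a sequence $h_n\to0$ with $\varepsilon(h_n)=\mu_n\varepsilon_0$ and $\mu_n>0$.

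For large $n$, the double cover of $D_{h_n}$ is smooth, and so is the curve $\sigma_{h_n}=0$ on it. Outside any fixed neighborhood of $o$ this is an open condition. So a failure would give nonzero points $\zeta_n\to0$ in $\CC^4$, critical for $\lambda_j$ or for $(\lambda_j,\sigma_{h_n})$, with $\sigma_{h_n}(\zeta_n)=0$ in the second case. The function $\sigma_{h_n}$ is a bilinear form tending to $\beta$, plus terms of order at least four. A limit of the points $\zeta_n/|\zeta_n|$ would then be a critical point of $\lambda_0$ on $\CC^4\setminus0$ or on $\{\beta=0\}\setminus0$. Its value would be a multiple of $\varepsilon_0$, a contradiction.

The fixed points of the covering involution near $o$ are given by $u=0$ or $v=0$, and they are isolated. So $D_{h_n}$ is nodal, and $\sigma_{h_n}$ defines a smooth curve through all its nodes. By (\ref{F}) this is a contact curve, and by Proposition \ref{hodge} there are $28$ nodes.

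\medskip\noindent{\bf Fifth step: ranks}. The claims on ranks four and five follow from Proposition \ref{ranks} by semicontinuity. Suppose that infinitely many $W_{h_n}$ contain a quadric of rank at most three. By the same proposition, these quadrics tend to $Q_3=c_1^2+c_2^2+c_3^2$. So in the chart $w=1$ we have
$$\sigma_{h_n}^2=c_{n,1}^2+c_{n,2}^2+c_{n,3}^2\quad\text{on }D_{h_n},$$
with affine functions $c_{n,i}$ tending to $c_i$. Through the local model, we regard the $c_{n,i}$ as convergent sequences of holomorphic functions near $0\in\CC^6$.

Let $\rho_n$ be the maximum of $\mu_n$ and the $|c_{n,i}(0)|$. Dilate $\CC^6$ by $1/\rho_n$, divide the identity by $\rho_n^2$, and pass to a subsequence. In the limit,
$$\beta^2=\sum(l_i+d_i)^2\quad\text{on }X\cap\lambda_0^{-1}(\mu\varepsilon_0).$$
Here the $l_i$ are linear forms on $\CC^6$ that restrict to the $c_i$ on $\Pi$, and the constants $\mu,d_1,d_2,d_3$ are not all zero. A polynomial of degree at most two vanishing on this affine surface is a combination of $\bu\cdot\bu$ and $\bv\cdot\bv$. Comparing leading terms, we get $R=\sum(l_i+d_i)^2$ on $\lambda_0^{-1}(\mu\varepsilon_0)$.

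If $\mu=0$, homogeneity forces $d_i=0$, because the $c_i$ are independent on $\Pi$. If $\mu\ne0$, then $R$ has rank at most three on the hyperplane $\lambda_0^{-1}(\CC\varepsilon_0)$. This is impossible for a form of rank six.

Thus $D_{h_n}$ has all the required properties for large $n$. These properties are open in $\cH$, so we obtain at least $68-48=20$ moduli. \qed

\section{Monodromy}

Fix $C$ and $W$ as in Theorem \ref{existence}. For $t\in W^*\setminus0$, let $D_t\subset\PP^6$ be the surface defined by the quadrics in $\ker t$. Normalize the total space of the family
\begin{equation}\label{family}
\{(z:\sigma)\in\PP^7\ :\ q(z)=t(q)\sigma^2\ \text{ for all }q\in W\},
\end{equation}
and let $\hat D_t$ be the fibers of the resulting family. We will see that for general $t$, the surface $D_t$ is nodal with contact curve $C$, and $\hat D_t$ is its smooth double cover. Set $L_t=H^2(\hat D_t,\QQ)^-$.

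\begin{theo}\label{monodromy}
The $L_t$ form a variation of Hodge structure with Hodge numbers $(1,22,1)$, whose monodromy group is Zariski dense in $O(L_t)$. For very general $t$, the Hodge structure $L_t$ is irreducible and its Hodge group is $SO(L_t)$. In particular, it does not embed in the second cohomology of any projective hyperk\"ahler manifold with $b_2\le24$.
\end{theo}

We start with local equations along $C$. The scheme $2C$ has embedding dimension two at every point, including the nodes of $D$. So near a point of $C$ there are a basis $y_1,\dots,y_4,q_0$ of $W$ and local coordinates $(\tau,v,y_1,\dots,y_4)$ on $\PP^6$ such that
$$q_0=v^2+\sum y_i\,k_i(\tau,v,y).$$
Let $t_i=t(y_i)$ and $t_0=t(q_0)$. Putting $v=\sigma u$, we find that the normalization is the smooth hypersurface
\begin{equation}\label{local}
u^2+\sum t_i\,k_i(\tau,\sigma u,\sigma^2t_1,\dots,\sigma^2t_4)=t_0.
\end{equation}
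The involution is $(u,\sigma)\mapsto(-u,-\sigma)$.

Exactly one quadric of $\PP(W)$ is singular at a given point of $C$, namely $\gamma(\tau)=q_0-\sum k_i(\tau,0,0)y_i$. This defines a morphism $\gamma:C\to\PP(W)$. By (\ref{local}), the fixed points on $\hat D_t$ are the zeros of $t\circ\gamma$, and the singular points of $\hat D_t$ over $C$ are the multiple zeros. With Bertini's theorem, this proves what we announced for general $t$. By Proposition \ref{hodge}, $\gamma^*\cO(1)$ has degree $28$.

\begin{lemm}\label{onC}
For $t$ outside a subset of codimension two, the singular points of $\hat D_t$ over $C$ are isolated and have no anti-invariant vanishing cycles.
\end{lemm}

\begin{proof}
As $\gamma$ is not constant, we may assume that $t\circ\gamma\ne0$. Center the coordinates at a multiple zero $z$, with $q_0=\gamma(z)$. Let $\bar q$ be the quadratic part of $q_0$ at $z$; it has the same rank as $q_0$. The forms $t$ with a multiple zero at $z$ are those with $t_0=0$ for which $(0,0,t_1,\dots,t_4)$ is $\bar q$-orthogonal to $\partial_\tau$.

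The quadratic part of (\ref{local}) in $(u,\sigma)$ is $\bar q(0,u,\sigma t_1,\dots,\sigma t_4)$. Suppose it is nondegenerate. The equivariant Morse lemma with parameters brings the family to the form $u^2+\sigma^2=P_t(\tau)$. The involution then belongs to a connected group of rotations, so it acts trivially on the homology of the Milnor fiber.

The pairs $(z,t)$ with a multiple zero form a variety of dimension four. It has one component dominating $C$, and one for each point where $\gamma$ is not an immersion. We must show that the form above is nondegenerate somewhere on each component. Otherwise $\bar q$ has rank one on $\partial_\tau^\perp$. If $\gamma$ is not an immersion at $z$, this means that $\gamma(z)$ has rank one, which is impossible.

In the other case, $\gamma(z)$ has rank at most three, which Theorem \ref{existence} excludes.
\end{proof}

\begin{lemm}\label{offC}
For $t$ outside a subset of codimension two, $D_t\setminus C$ is smooth or has a single node. In the second case, the total space of the family over a general disc through $t$ is smooth at the node.
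\end{lemm}

\begin{proof}
The surfaces $D_t\setminus C$ are the fibers of the morphism $\varphi:\PP^6\setminus C\to\PP(W^*)$. Its critical points come from the variety $I$ of pairs $(z,q)$ with $z\notin C$ and $q\in\PP(W)$ singular at $z$. By Theorem \ref{existence}, the pairs with $\operatorname{rk}q\le5$ form a set of dimension at most two, and we discard their image.

The rest of $I$ is isomorphic, as a scheme, to the smooth locus of the septic $\Delta=\{\det q=0\}\subset\PP(W)$. Under this isomorphism $\varphi$ becomes the Gauss map of $\Delta$. By biduality, a general point $t$ of a hypersurface of critical values comes from a unique pair $(z,q)$, and $\varphi|_I$ is an immersion at this pair. The tangent hyperplane to the critical values at $t$ is $q$, which gives the last claim.

Near $z$, the surface $D_t$ is cut out by $q$ on a smooth threefold. The tangent space of this threefold is the annihilator of $Wz\subset(\CC^7)^*$. Suppose that $q$ has a nonzero vector $\dot z$ in its radical on this space. Then $q\dot z+\dot qz=0$ for some $\dot q\in W$. So $(\dot z,\dot q)$ is a nonzero tangent vector to $I$ killed by $d\varphi$, a contradiction. Hence $z$ is a node.
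\end{proof}

\begin{proof}[Proof of Theorem \ref{monodromy}]
The Hodge numbers are given by Proposition \ref{hodge}. The family is smooth over an open cone in $W^*$, whose fundamental group is generated by loops around divisors. By Lemmas \ref{onC} and \ref{offC}, each such loop acts on $L_t$ either trivially or by a reflection. The vector $\delta$ of the reflection is the difference of two vanishing spheres exchanged by the involution.

The two-form does not vanish at the corresponding nodes, which lie outside $\sigma=0$. So its period on $\delta$ is asymptotic to a nonzero multiple of $\sqrt s$, where $s$ is a local equation of the divisor. In particular $\delta$ is not a Hodge class on the very general fiber. Moreover the period map is not constant, since this period tends to zero while the $L^2$-norm of the form does not.

Let $N\subset L_t$ be the space of Hodge classes for very general $t$. It is invariant under monodromy. A reflection can preserve $N$ only if $\delta\in N$ or $\delta\perp N$, and we have excluded the first case. So the monodromy acts trivially on $N$. On the other hand, by (\ref{family}), the loop $e^{i\vartheta}t$ acts as the covering involution, that is, as $-1$ on $L_t$. Hence $N=0$. A polarizable Hodge structure of K3 type without Hodge classes is irreducible.

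By Zarhin's theorem \cite{za}, the Hodge endomorphisms of $L_t$ form a field $K$, and if $K=\QQ$ the Hodge group is $SO(L_t)$. The monodromy group normalizes $K$. It is nontrivial, so it contains a reflection $r$. If $r$ acted nontrivially on $K$, some element of $K^*$ would anticommute with $r$. This element would exchange the eigenspaces of $r$, which have dimensions $1$ and $23$. So $K$ commutes with $r$ and preserves the line $\QQ\delta$. Thus $K=\QQ$.

The identity component of the Zariski closure of the monodromy is normal in the generic Hodge group \cite{an}. It is nontrivial, since the period map is not constant. So it is $SO(L_t)$, and with the reflections we get $O(L_t)$. Finally, the second cohomology of a projective manifold contains an ample class, so an irreducible substructure of rank $24$ requires $b_2\ge25$.
\end{proof}

\section{Fano fourfolds and varieties with one two-form}

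Let $X_t\subset\PP(1^5,4)$ be the double cover of $\PP(W)$ branched along the union of the septic $\Delta$ and the hyperplane $t=0$.

\begin{theo}\label{realization}
Let $t$ be very general.
\begin{enumerate}
\item $X_t$ is a Gorenstein Fano fourfold with canonical singularities, and
$$\operatorname{gr}^W_4H^4(X_t,\QQ)\simeq L_t(-1)\oplus\QQ(-2).$$
\item In every dimension at least three, there is a smooth projective variety with $h^{2,0}=1$ for which the transcendental part of $H^2$ is isomorphic to $L_t$.
\end{enumerate}
\end{theo}

\begin{proof}
(1) The singular locus of $\Delta$ consists of $\gamma(C)$ and of the quadrics of rank at most five, so it has dimension at most one. Hence $X_t$ is normal and Gorenstein, and $-K_{X_t}$ is the pull-back of $\cO(1)$. It has canonical singularities provided that $(\PP^4,\frac12\Delta)$ is klt.

We first show that a general hyperplane section of $\Delta$ has only double points. It is the discriminant of the web of a nodal surface $D$. At a singular point $q$ of rank six, the vertex $z$ is a node of $D$. So $q$ is nondegenerate on the Zariski tangent space of $D$ at $z$. The inverse form is then nondegenerate on the conormal space, and it is the tangent cone of the discriminant. At a point $q$ of rank five, the multiplicity exceeds two only if the web restricts to multiples of one square on the vertex line. This line would then be tangent to $D$ at a singular point and lie in the radical of $q$, so that point would not be a node.

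A reduced hypersurface of multiplicity two has log canonical threshold greater than $\frac12$. So the multiplier ideal $\mathcal{J}$ of $\frac12\Delta$ defines a finite scheme. Nadel's theorem \cite[Chapter 9]{la} gives $H^1(\mathcal{J}(-1))=0$, since $5-1>\frac72$. As $H^0(\cO(-1))=0$, this scheme is empty.

Now consider the quadric bundle
$$\mathcal{Y}=\{q(z)=t(q)\sigma^2\}\subset\PP^7\times\PP(W),$$
with the involution $\sigma\mapsto-\sigma$. Its complement is a bundle of affine four-spaces over the complement of the surface (\ref{family}). Therefore
$$H^{10}(\mathcal{Y})^-\simeq H^2_c(\hat D_t\setminus\{\sigma=0\})^-(-4),$$
whose graded piece of weight ten is $L_t(-4)$.

Let $\mathcal{R}^i$ be the anti-invariant part of the $i$-th direct image of $\QQ$ on $\PP(W)$. Its stalk at $q$ is nonzero only if $t(q)\ne0$ and $q$ has even corank $i-6$. It is then spanned by the difference of the two rulings. So $\mathcal{R}^6(3)$ is the anti-invariant direct image of $\QQ$ from $X_t$, the sheaf $\mathcal{R}^8$ is supported in dimension at most one, and the other $\mathcal{R}^i$ vanish. The Leray spectral sequence gives an exact sequence of mixed Hodge structures \cite{ar}
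$$H^1(\mathcal{R}^8)\to H^4(X_t)^-(-3)\to H^{10}(\mathcal{Y})^-\to H^2(\mathcal{R}^8).$$
The first term has weights at most nine, and the last is of type $(5,5)$. As $L_t$ is irreducible, we get $\operatorname{gr}^W_4H^4(X_t)^-\simeq L_t(-1)$. The invariant part is $H^4(\PP^4)$.

\smallskip
(2) Take a general pencil of hyperplane sections of $D_t$, and let $j:U\hookrightarrow\PP^1$ be the locus of smooth members. Their double covers in $\hat D_t$ have Prym varieties of dimension $16$, which form an abelian scheme $\mathcal{P}\to U$. Let $\mathbf{V}$ be the local system of their first cohomology groups, and let $P$ be a smooth projective compactification of $\mathcal{P}$. Modulo classes of divisors, $H^2(P,\QQ)$ agrees with
$$W_2H^2(\mathcal{P},\QQ)\simeq H^1(\PP^1,j_*\mathbf{V})\oplus H^0(U,\wedge^2\mathbf{V}).$$
By the Leray spectral sequence of the pencil on $\hat D_t$ \cite{zu}, the first summand is the sum of $L_t$ and a space of Hodge classes.

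At the members through a node of $D_t$, the vanishing cycle is invariant under the involution, so the monodromy on $\mathbf{V}$ is trivial. At the tangent members it is a transvection. These transvections are conjugate, since the dual variety of $D_t$ is irreducible. Their vectors span $\mathbf{V}$, because $H^1(\hat D_t)^-=0$. So $\mathbf{V}$ is absolutely irreducible, and the second summand is spanned by the polarization.

Thus $h^{2,0}(P)=1$, and the transcendental part of $H^2(P,\QQ)$ is $L_t$. By the Lefschetz hyperplane theorem, the same holds for a general linear section of $P$ of dimension three, and hence for its products with projective spaces.
\end{proof}

\end{document}
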